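\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}} \def\T{{\mathbb T}} \def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\sL{{\cal L}} \def\sE{{\cal E}} \def\sS{{\cal S}} \def\sK{{\cal K}}
\def\sO{{\cal O}}
\def\eps{\varepsilon} \def\lam{\lambda} \def\Lam{\Lambda} \def\sig{\sigma}
\def\del{\partial} \def\wt{\widetilde} \def\ol{\overline} \def\ul{\underline}
\def\av#1{\langle #1\rangle}
\def\proof{\medskip\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\bigskip}

\begin{document}

\title{The submartingale problem for degenerate elliptic operators with
correlated coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the operator
\[
\sL f(x)=\sum_{i,j=1}^d a_{ij}(x)\sig_i(x_i)\sig_j(x_j)
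\frac{\del^2f}{\del x_i\del x_j}(x)+\sum_{i=1}^d b_i(x)\frac{\del f}{\del x_i}(x)
\]
on $\R^d$, and on $[0,\infty)^d$ with Neumann conditions. The matrix $a$ is
uniformly elliptic, $b$ is bounded and measurable, and each $\sig_i^{-2}$ is a
Muckenhoupt $A_1$ weight. Thus $\sig_i$ may be discontinuous and may vanish on a
dense set. For continuous $a$ we prove that exactly one solution of the
submartingale problem spends zero time on the boundary and the degeneracy set.
No restriction is placed on the correlations. The same holds whenever $a$ is
locally uniformly close to a matrix whose $(i,j)$ entry is an arbitrary
measurable function of $x_1,\ldots,x_{i\vee j}$. The theorem contains that of
Bass and Lavrentiev, the time-homogeneous uniformly elliptic theorem of Stroock
and Varadhan, and Krylov's theorem in the plane. The usual $L^p$ estimates fail
for this class. They are replaced by second order estimates with respect to the
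invariant measure of the operator, for an exponent slightly larger than one.

\vskip.2cm
\noindent{\it Keywords:} martingale problem, weak uniqueness, degenerate elliptic
operators, measurable coefficients, speed measure, Muckenhoupt weights

\vskip.2cm
\noindent{\it Subject Classification: Primary 60H10; Secondary 35J70, 60J60}
\end{abstract}

\section{Introduction}

Let $d\ge2$ and let $S$ be either $\R^d$ or $\R_+^d=[0,\infty)^d$. The subject of
this paper is the operator on $S$ given by
\begin{equation}\label{op}
\sL f(x)=\sum_{i,j=1}^d a_{ij}(x)\sig_i(x_i)\sig_j(x_j)f_{ij}(x)
+\sum_{i=1}^d b_i(x)f_i(x),
\end{equation}
where subscripts on $f$ denote partial derivatives. All coefficients are Borel and
$b$ is bounded. For some $\Lam\ge1$, the symmetric matrix $a$ satisfies
$\Lam^{-1}I\le a\le\Lam I$, and $0\le\sig_i(s)\le\Lam(1+|s|)$. Each $\sig_i^{-2}$
is locally integrable and
\begin{equation}\label{A1}
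\sup_I\sig_i^2\,\int_I\sig_i^{-2}(s)\,ds\le\Lam|I|
\end{equation}
for all intervals $I$ of length $|I|\le1$.

Condition (\ref{A1}) says that the speed measure $\sig_i^{-2}ds$ is locally an
$A_1$ weight. It holds for $\sig_i(s)=|s|^{\alpha/2}$, $0\le\alpha<1$, and it is
preserved when $\sig_i$ is multiplied by a Borel function bounded above and below.
It also holds for $\sig_i=(Mg)^{-1/4}$, where $Mg$ is the maximal function of any
$g\ge1$ with $g-1\in L^1$; see \cite{CR}. Hence $\sig_i$ can vanish on any
prescribed Lebesgue null set.

A probability $\P$ on $C([0,\infty);S)$, with coordinate process $X$, solves the
submartingale problem for $\sL$ from $x$ if $X_0=x$ a.s.\ and
$f(X_t)-\int_0^t\sL f(X_s)\,ds$ is a submartingale for all compactly supported
$f\in C^2(S)$ with $f_i\ge0$ on each face $\{x_i=0\}$ of $S$. When $S=\R^d$ there
are no faces, and this is the martingale problem. The associated equations are
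\begin{equation}\label{sde}
dX^i_t=\sig_i(X^i_t)\sum_{j=1}^d\big(\sqrt{2a}\,\big)_{ij}(X_t)\,dB^j_t
+b_i(X_t)\,dt+dL^i_t,\qquad X_t\in S.
\end{equation}
Here $B$ is a Brownian motion, and $L^i$ is continuous, nondecreasing, and grows
only on the face $\{x_i=0\}$. If $S=\R^d$, then $L^i=0$.

Already in one dimension a solution can be made to linger at a zero of $\sig_i$.
We therefore put $\Delta=\del S\cup\{x:\prod_i\sig_i(x_i)=0\}$ and consider
solutions for which
\begin{equation}\label{zero}
\int_0^\infty1_\Delta(X_s)\,ds=0\qquad\mbox{a.s.}
\end{equation}
Call a symmetric Borel matrix function $a^0$ {\it triangular} if $a^0_{ij}(x)$
depends only on $x_1,\ldots,x_{i\vee j}$. In particular its last row is arbitrary.

\begin{theorem}\label{main}
There exists $\eps_0=\eps_0(d,\Lam)>0$ with the following property. Suppose that
each point of $S$ has a neighborhood on which $|a-a^0|\le\eps_0$ for some
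triangular $a^0$; this is so, for example, if $a$ is continuous. Let $x\in S$.

(a) The submartingale problem for $\sL$ from $x$ has exactly one solution
satisfying (\ref{zero}).

(b) The system (\ref{sde}) has a weak solution from $x$ satisfying (\ref{zero}),
and the law of $X$ is the same for all such solutions.
\end{theorem}

The hypothesis holds if $a(x)=A(x,x)$, where $A(z,\cdot)$ is triangular and
$z\mapsto A(z,\cdot)$ is continuous in the supremum norm. The behavior of every
coordinate may then depend on all the others, so the system cannot be solved one
coordinate at a time. By a time change, the conclusions persist when $a$ is
multiplied by a scalar Borel function bounded above and below.

The starting point for this work is the paper of Bass and Lavrentiev \cite{BL}.
They proved Theorem \ref{main} in the orthant for continuous {\it diagonal} $a$
and $\sig_i(s)=s^{\alpha_i/2}$, $0<\alpha_i<1$, following the work of
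\cite{ABBP,BPe} on $\alpha_i=1$. Their argument depends on the frozen process
having independent coordinates with explicit transition densities. Theorem
\ref{main} removes both the diagonal form and the special form of the degeneracy.
Within the class (\ref{A1}), it joins the one-dimensional theory of Engelbert and
Schmidt \cite{ES} to the theorem of Stroock and Varadhan \cite{SV}. Lee and
Trutnau \cite{LT} prove uniqueness under a condition like (\ref{zero}) when the
degeneracy is a scalar factor common to all directions.

The theorem is also of interest when $\sig_i\equiv1$. With measurable uniformly
elliptic coefficients, uniqueness holds for $d=2$ by a theorem of Krylov (see
\cite[Exercise 7.3.4]{SV}) and can fail for $d\ge3$ \cite{N}. Positive results in
higher dimensions include \cite{BPa} and \cite{K04}. Kim and Krylov \cite{KK}
treat coefficients measurable in one variable and VMO in the rest. Two measurable
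variables are allowed in \cite{DKr,K19}, and \cite{K19} obtains uniqueness among
solutions with sufficiently integrable Green functions. We do not treat VMO or
time-dependent coefficients. On the other hand, we allow measurable dependence on
all $d$ variables and assume nothing about Green functions. If $a$ is measurable in
$x_1,x_2$ and uniformly continuous in the other variables, then $a/a_{11}$
satisfies our hypothesis.

The triangular pattern cannot be relaxed by letting row $k$, for some $2\le k<d$,
depend on $x_{k+1}$ as well. Indeed, the example of \cite{N}, divided by its first
entry, could then be placed in the variables $x_{k-1},x_k,x_{k+1}$. We do not know
whether (\ref{A1}) can be weakened to local integrability of $\sig_i^{-2}$.

The usual perturbation method needs $W^{2,p}$ estimates for large $p$. These can
fail for any $p\ne2$, even for coefficients constant on each quadrant of the plane
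\cite{DKi}. We show instead that second derivatives of solutions lie in $L^p(W)$
for some $p>1$, where $W$ is the invariant measure of the operator itself. This is
proved first for smooth triangular operators, by induction on $d$. It is then
extended, by induction on the scale, to smooth operators that are close in the mean
to a triangular one on every cube. Finally we smooth the occupation measure of an
arbitrary solution, using a very different scale in each coordinate, and find that
the result is the occupation measure of an operator of this second kind.

Several tools are borrowed. The geometry is that of Caffarelli and Guti\'errez
\cite{CG}. Proposition \ref{savin} is a form of Lin's estimate \cite{Lin}, proved
by Savin's method \cite{Sa}; compare \cite{Le}. The iteration over level sets is
Caffarelli's \cite[Chapter 7]{CC}. Invariant measures were used as weights in
\cite{Bau,FS,Es}. The multiplier in Lemma \ref{row} goes back to Bernstein, and
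smoothing a solution of the forward equation so as to produce a new operator is a
known device; see \cite{Fi}.

Sections 2 and 3 contain basic estimates, and Section 4 proves existence.
Triangular operators are treated in Section 5 and their perturbations in Section 6.
Uniqueness is proved in Section 7. Two proofs are postponed to Section 8.

\section{Preliminaries}

Positive constants $c,C$ depend only on $d$ and $\Lam$ unless we say otherwise, and
$\asymp$ means comparability up to such constants. For a measure $\nu$ we write
$\nu(f|Q)=\nu(Q)^{-1}\int_Qf\,d\nu$ and $\nu(E|Q)=\nu(1_E|Q)$. Let
$\T=\R/2{\mathbb Z}$. Functions and measures on $\T^d$ are also regarded as
periodic objects on $\R^d$.

In Sections 2, 3, 5 and 6 the $\sig_i$ are smooth, positive and periodic, satisfy
(\ref{A1}) for all intervals, and have $\Lam^{-1}\le\max\sig_i\le\Lam$. We let
$\sE$ be the set of operators $L$ of the form (\ref{op}) with $a,b$ smooth and
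periodic, $\Lam^{-1}I\le a\le\Lam I$ and $|b|\le1$. No constant will depend on the
smoothness. Put
\[
Du=(\sig_iu_i),\qquad D^2u=(\sig_i\sig_ju_{ij}),\qquad
m_i=\sig_i^{-2}ds,\qquad m=m_1\times\cdots\times m_d.
\]

With $\bar\sig=\sup_I\sig_i$, (\ref{A1}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{geom}
\int_I\sig_i^{-1}\,ds\asymp|I|/\bar\sig\asymp\bar\sig\,m_i(I).
\end{equation}
Both $\sig_i^{-1}$ and $\sig_i^{-2}$ are $A_1$ weights, so they are doubling and
satisfy reverse H\"older inequalities \cite{CF}. Define
\[
\varrho(x,z)=\max_i\Big|\int_{x_i}^{z_i}\sig_i^{-1}ds\Big|,\qquad
Q(x,r)=\{z:\varrho(x,z)<r\}.
\]
We call $Q=Q(x,r)$ a cube of radius $r$ and write $kQ=Q(x,kr)$. All radii are
bounded by a constant. Dyadic subcubes are formed in the coordinates
$\int_0^{x_i}\sig_i^{-1}$. The measure $m$ is doubling on cubes. We fix
$r_0=(200\Lam)^{-1}$, so that cubes of radius $100r_0$ have sides of length at most
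one.

The sides $I_i$ of a cube of radius $r$ satisfy $r^2/|I_i|\asymp m_i(I_i)\le C$. By
(\ref{geom}), the usual cutoff functions $\xi$ on such a cube satisfy $|D\xi|\le C/r$
and $|L\xi|\le C/r^2$.

Let $\phi(x)=\sum\phi^{(i)}(x_i)$ with $(\phi^{(i)})''=\sig_i^{-2}$, and let
\[
\delta_x(z)=\phi(z)-\phi(x)-\nabla\phi(x)\cdot(z-x).
\]
Then $D^2\delta_x=I$, and $\delta_x(z)\asymp\varrho(x,z)^2$ by (\ref{geom}) and
doubling. On cubes containing $x$ we have $|\nabla\delta_x|+|L\delta_x|\le C$.

For $u$ continuous on $Q$ and $x\in Q$, let $\Theta_Qu(x)$ be the infimum of those
$M$ for which some affine function $l$ satisfies
\[
l(x)=u(x),\qquad|\nabla l|\le M,\qquad u\ge l-M\delta_x\ \mbox{ on }Q.
\]
It is lower semicontinuous in $x$, and subadditive and positively homogeneous in $u$.

\begin{lemma}\label{theta}
Let $u\in C^2(Q)$ and $L\in\sE$.

(a) $|\nabla u|+|D^2u|\le C(\Theta_Qu+|Lu|)$ on $Q$.

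(b) If $Q=Q(x,r)$, $|u|\le Mr^2$ on $Q$ and $\Theta_Qu(x)\le M$, then the tangent
plane $l$ of $u$ at $x$ satisfies $|l|\le CM\delta_x$ outside $Q$.
\end{lemma}

\proof For (a), combine $D^2u\ge-(\Theta_Qu)I$ with ellipticity. In (b) we have
$l\le CMr^2$ on $Q$ and $l(x)\ge-Mr^2$, so $|l_i|\le CMm_i(I_i)$. By convexity,
$m_i(I_i)|z_i-x_i|\le C(r^2+\delta_x(z))$. Finally $r^2\le C\delta_x$ outside $Q$.
\qed

The next proposition is proved in the appendix.

\begin{proposition}\label{savin}
There is $\gamma=\gamma(d,\Lam)\in(0,1)$ such that the following holds. Let
$L\in\sE$, let $Q$ have radius $r$, and suppose $v\in C^2(3Q)$, $v\ge0$, $Lv\le M$
and $\inf_Qv\le Mr^2$. Then for $K\ge1$,
\[
m\big(v>KMr^2\mbox{ or }\Theta_{3Q}v>KM\,\big|\,Q\big)\le CK^{-\gamma}.
\]
\end{proposition}

The arguments of \cite[Chapter 4]{CC}, which from this point use only the doubling
property, now give the weak Harnack inequality and the local maximum principle.
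After decreasing $\gamma$, these state that for $0<\theta<1$,
\begin{align}
m(v^\gamma|\theta Q)^{1/\gamma}&\le C_\theta\big(\inf_{\theta Q}v+Mr^2\big)
&&\mbox{if }v\ge0,\ Lv\le M\mbox{ on }Q,\label{wh}\\
\sup_{\theta Q}v&\le C_\theta\big(m((v^+)^\gamma|Q)^{1/\gamma}+Mr^2\big)
&&\mbox{if }Lv\ge-M\mbox{ on }Q.\label{lmp}
\end{align}
Harnack's inequality follows. So does the H\"older estimate: if $|u|\le r^2$ and
$|Lu|\le1$ on $Q$, then $|u(x)-u(z)|\le C_\theta r^2(\varrho(x,z)/r)^\gamma$ on
$\theta Q$. Proposition \ref{savin} and (\ref{wh}) extend to locally uniform limits
of $C^2$ supersolutions, since the inequalities defining $\Theta$ pass to the limit.

\section{Occupation time estimates}

Let $L\in\sE$ and let $X$ be its diffusion. We write $W$ for the invariant
probability on $\T^d$, which has a smooth positive density, and $R_\lam$ for the
resolvent. With $\tau_U$ the exit time from $U$, let
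$G_Uf(x)=\E^x\int_0^{\tau_U}f(X_t)\,dt$. In this section $f$ is bounded, Borel and
nonnegative.

Aleksandrov's inequality \cite[Theorem 9.1]{GT} gives
\begin{equation}\label{abp0}
G_Uf\le C'\,{\rm diam}(U)\,\|f\|_{L^d(U,m)},
\end{equation}
where $C'$ depends only on $d$, $\Lam$ and $\|b\|_{L^d(U,m)}$. If we first map a
cube $Q$ of radius $r$ affinely onto $[0,1]^d$ and multiply $L$ by $r^2$, we obtain
\begin{equation}\label{abp}
G_Qf\le Cr^2\,m(f^d|Q)^{1/d}.
\end{equation}

\begin{proposition}\label{green}
Let $Q$ have radius $r$.

(a) If $f=0$ off $Q$ and $3Q\subset U\subset4Q$, then
$\inf_QG_Uf\asymp r^2W(f|Q)$.

(b) $m((G_Qf)^\gamma|Q)^{1/\gamma}\le Cr^2W(f|Q)$.

(c) $W$ is doubling, $W(E|Q)\le Cm(E|Q)^{1/d}$, and $m(E|Q)\le CW(E|Q)^c$.
\end{proposition}

\proof By monotonicity in $U$ it suffices to prove (a) for smooth domains with
$\frac{11}4Q\subset U\subset4Q$. The function $u=G_Uf$ is a supersolution in $U$
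and is harmonic off $\ol Q$. Harnack's inequality near each point of $\del(2Q)$,
together with (\ref{wh}) on $\frac52Q$, shows that $u\asymp\inf_Qu$ on $\del(2Q)$.

Thus two such potentials with the same infimum on $Q$ are comparable on
$U\setminus2Q$. By Green's formula, $\int f\,dW$ is the integral of the inner normal
derivative of $u$ against a positive measure on $\del U$ that does not depend on
$f$. It follows that $\int f\,dW/\inf_QG_Uf$ is independent of $f$ up to constants.

For $f=1_Q$ and for $f=1_{Q/2}$ the infimum is comparable to $r^2$. The upper bound
is (\ref{abp}), and the lower bound follows from comparison with a cutoff function
and (\ref{wh}). This proves (a) and the doubling property. Part (b) follows from (a)
and (\ref{wh}). The first inequality in (c) follows from (a) and (\ref{abp}), and
it implies the second by the symmetry of the $A_\infty$ relation \cite{CF}.
\qed

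\begin{proposition}\label{res}
(a) If $\lam=r^{-2}$ and $n\ge1$ is an integer, then
$\E^xe^{-\lam\tau_{Q(x,nr)}}\le e^{-cn}$ and
\[
R_\lam f(x)\le C\sup_{z\in Q(x,nr)}G_{Q(z,r)}f(z)+e^{-cn}r^2\|f\|_\infty.
\]

(b) Fix $\lam>0$. For $E\subset\T^d$, $m(E)\to0$ as $\inf R_\lam1_E\to0$, uniformly
over $L\in\sE$ and over the admissible $\sig_i$.
\end{proposition}

\proof It\^o's formula for a cutoff function gives
$\P^z(\tau_{Q(z,r)}\le t)\le Ct/r^2$, so $\E^ze^{-\lam\tau_{Q(z,r)}}\le e^{-c}$.
Part (a) follows by the strong Markov property at $n$ successive exit times.

For (b), let $Q$ be a cube of constant radius, centered at $x$, that contains a
period cell. By (\ref{abp}) and the Markov property, $\E^x\tau_{3Q}^2\le C$. Hence
$G_{3Q}1_E(x)\le e^{\lam t}R_\lam1_E(x)+C/t$ for all $t>0$. Now apply Proposition
\ref{green}(a),(c).
\qed

\section{Existence}

We return to the coefficients of Section 1. Suppose first that $S=\R^d$. Mollify
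$a$, $b$ and $\sig_i^{-2}$. The resulting coefficients converge almost everywhere
and have uniformly linear growth, so the laws of the corresponding diffusions are
tight. The densities of the measures $m^{(n)}$ converge in $L^1_{\rm loc}$, and
(\ref{abp0}) holds uniformly in $n$ on each bounded domain.

Every limit law therefore satisfies (\ref{abp0}). In particular it spends zero time
in Lebesgue null sets, which gives (\ref{zero}). Since the densities of the
$m^{(n)}$ are locally uniformly integrable, the expected time spent before $\tau_U$
in a set of small Lebesgue measure is small, uniformly in $n$. The theorems of
Egorov and Lusin then allow passage to the limit in the martingale problem, as in
\cite[Section 2.6]{K80}. This yields a weak solution of (\ref{sde}).

For the orthant, put $\pi(x)=(|x_1|,\ldots,|x_d|)$ and let $s_i=\pm1$ be the sign of
$x_i$. Extend the coefficients to $\R^d$ as
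\begin{equation}\label{refl}
\sig_i(\pi(x)_i),\qquad s_is_ja_{ij}(\pi(x)),\qquad s_ib_i(\pi(x)).
\end{equation}
If $Y$ is a solution for the extended coefficients that spends zero time in null
sets, Tanaka's formula shows that $\pi(Y)$ solves (\ref{sde}) and satisfies
(\ref{zero}). The same construction works for $[0,1]^d$ with reflection on all
faces. There $\pi(x)_i={\rm dist}(x_i,2{\mathbb Z})$ and $s_i$ is its right
derivative.

By It\^o's formula every weak solution of (\ref{sde}) solves the submartingale
problem. Thus only the uniqueness in Theorem \ref{main}(a) remains to be proved.

\section{Second order estimates}

For $L\in\sE$ and a cube $Q$ of radius $\rho$, let $\sS(L,Q)$ be the set of smooth
functions on $3Q$ with $|u|\le\rho^2$ and $|Lu|\le1$. Propositions \ref{savin} and
\ref{green}(c) give
\begin{equation}\label{lin}
m(\Theta_{2Q}u>K|Q)+W(\Theta_{2Q}u>K|Q)\le CK^{-c},\qquad u\in\sS(L,Q).
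\end{equation}
We need an exponent larger than one. Say that $L$ has property $H(p,N,r)$ if
\[
W(\Theta_{2Q}u>K\,|\,Q)\le NK^{-p}
\]
for all cubes $Q$ of radius at most $r$, all $u\in\sS(L,Q)$ and all $K>0$. Call
$L\in\sE$ triangular if $a$ is triangular and $b=0$.

\begin{theorem}\label{tri}
There exist $p_0>1$ and $N_0$, depending only on $d$ and $\Lam$, such that every
triangular $L\in\sE$ has property $H(p_0,N_0,r_0)$.
\end{theorem}

We begin with a stopping lemma that is valid for all $L\in\sE$.

\begin{lemma}\label{stop}
There are constants $M_0,C_0\ge1$ with the following property. Let $u\in\sS(L,Q)$,
$M\ge M_0$ and $E_M=Q\cap\{\Theta_{2Q}u>M\}$. Up to a null set, $E_M$ is a disjoint
union of cubes $P$ with $100P\subset2Q$. For each $P$, of radius $\rho$, there is an
affine $l$ such that $u_P=(u-l)/(C_0M)$ satisfies
\[
|u_P|\le\rho^2,\quad|Lu_P|\le1\ \mbox{ on }50P,\qquad
\Theta_{2Q}u\le CM(1+\Theta_{2P}u_P)\ \mbox{ on }P.
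\]
\end{lemma}

\proof Take the maximal dyadic subcubes of $Q$ contained in the open set $E_M$. If
$M_0$ is large, (\ref{lin}) and doubling force $100P\subset2Q$. The parent of $P$
contains a point $z$ with $\Theta_{2Q}u(z)\le M$. Let $l$ be the tangent plane there.
The function $w=u-l+M\delta_z$ is nonnegative on $2Q$, vanishes at $z$, and has
$|Lw|\le CM$. By Harnack's inequality $w\le CM\rho^2$ on $50P$. This gives the first
two bounds.

Let $x\in P$ and $K=1+\Theta_{2P}u_P(x)$. On $2Q\setminus2P$ the tangent plane of
$u_P$ at $x$ is at most $CK\delta_x$, by Lemma \ref{theta}(b), while
$u_P\ge-\delta_z\ge-C\delta_x$. So $\Theta_{2Q}u_P(x)\le CK$, and the last bound
follows.
\qed

For the next two lemmas let $d\ge2$ and let $L$ be triangular. Primes refer to the
first $d-1$ variables. Thus $L'$ is the triangular operator formed from the $a_{ij}$
with $i,j<d$, and $W'$ is its invariant measure. Put
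\[
\wt W=W'\times m_d,\qquad Tu=\sig_d\,|D(u_d)|.
\]
The function $Tu$ is the length of the last row of $D^2u$, so $|Lu-L'u|\le C\,Tu$.

\begin{lemma}\label{row}
There is $\beta=\beta(d,\Lam)>1/2$ such that, for cubes $Q$ of radius $r\le r_0$,

(a) $W(E'\times\R|Q)\le CW'(E'|Q')$;

(b) $W(E|Q)\le C\,\wt W(E|Q)^\beta$;

(c) $\wt W((Tu)^2|2Q)\le C$ for all $u\in\sS(L,Q)$.
\end{lemma}

\proof For (a), note that $G_{3Q}1_{(E'\times\R)\cap Q}\le G'_{3Q'}1_{E'\cap Q'}$ and
apply Proposition \ref{green}(a) to $L$ and to $L'$.

Let $U'$ be a smooth domain between $3Q'$ and $4Q'$. Let $u$ be smooth on
$\ol{U'}\times\T$ and zero on $\del U'\times\T$. Since $L'$ commutes with $\del_d$,
and $u_d^2$ vanishes to second order on the boundary,
\[
\int(L'u)u_{dd}\,dW'dx_d=-\int(L'u_d)u_d\,dW'dx_d
=\int D'u_d\cdot a'D'u_d\,dW'dx_d.
\]
Adding the remaining terms of $L$, with no further integration by parts, we get
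\[
\int(Lu)u_{dd}\,dW'dx_d=\int Du_d\cdot aDu_d\,dW'dx_d.
\]
Now $dW'dx_d=\sig_d^2\,d\wt W$ and $\sig_d^2|u_{dd}|\le Tu$. Therefore
\begin{equation}\label{energy}
\|Tu\|_{L^2(\wt W)}+\|L'u\|_{L^2(\wt W)}\le C\|Lu\|_{L^2(\wt W)}.
\end{equation}

To prove (b), let $f\ge0$ be smooth with support in $Q$, and solve $Lu=-f$ on
$U'\times\T$ with zero boundary values. Proposition \ref{green}(a) gives
$r^2W(f|Q)\le C\inf_Qu$. Proposition \ref{green}(b) for $L'$ gives, for every $s$,
\[
\inf_{Q'}u(\cdot,s)\le Cr^2\,W'\big(1_{U'}|L'u(\cdot,s)|\,\big|\,4Q'\big).
\]
Average this with respect to $m_d$ over the last side of $Q$ and use
(\ref{energy}). The result is $W(f|Q)\le C\wt W(f^2|Q)^{1/2}$. By duality,
$w=dW/d\wt W$ satisfies $\wt W(w^2|Q)^{1/2}\le C\wt W(w|Q)$ on all cubes of radius
at most $r_0$. Since $\wt W$ is doubling, Gehring's lemma improves the exponent $2$
to some $q>2$. H\"older's inequality gives (b) with $\beta=1-1/q$.

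For (c), let $\xi$ be a cutoff equal to 1 on $2Q$ and supported in $3Q$. Write
$\|g\|=\wt W(g^2|3Q)^{1/2}$ and $J=\|\xi Du\|$. Then
$\|L(\xi^2u)\|\le C(1+J/r)$. Let $\wt L=L'+\sig_d^2\del_{dd}$. Applying
(\ref{energy}) to $\xi^2u$, we find
\[
\|T(\xi^2u)\|+\|\xi^2\wt Lu\|\le C(1+J/r).
\]
The measure $\wt W$ is invariant for $\wt L$. Expanding
$\int\wt L(\xi^2u^2)\,d\wt W=0$ yields
\[
J^2\le C(r^2\|\xi^2\wt Lu\|+rJ+r^2)\le C(rJ+r^2).
\]
Hence $J\le Cr$, and (c) follows.
\qed

\begin{lemma}\label{flat}
For each $\omega\in(0,1)$ there is $\tau=\tau(\omega,d,\Lam)\in(0,\omega)$ with the
following property. Let $P$ have radius $\rho$. Suppose that $|u|\le\rho^2$ and
$|Lu|\le\tau$ on $50P$, and that $\wt W((Tu)^2|50P)\le\tau^2$. Then
\[
|u(x)-h(x')-l(x_d)|\le\omega\rho^2\quad\mbox{on }3P,
\]
where $L'h=0$, $|h|\le\rho^2$, and $l$ is affine with $|\nabla l|\le C$.
\end{lemma}

\proof The symbol $o(\cdot)$ refers to $\tau\to0$ and is uniform in all other data.
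We twice use the following observation. Suppose that $v/\rho^2$ is bounded and
H\"older continuous at scale $\rho$ on $40P'$, with uniform constants, and that
$W'(|L'v|\,|\,40P')=o(1)$. Let $\hat v$ be the $L'$-harmonic function in $30P'$ with
the boundary values of $v$. Then $v-\hat v=o(\rho^2)$ on $20P'$. Indeed
$|v-\hat v|\le G'_{30P'}|L'v|$, which is $o(\rho^2)$ in measure by Proposition
\ref{green}(b), and $v$ and $\hat v$ are both H\"older continuous.

Let $I$ be the last side of $3P$. Since $\wt W((L'u)^2|50P)\le C\tau^2$, there are
$s_0$ in the left third of $I$ and $s_1$ in the right third such that
$W'(|L'u(\cdot,s_j)|^2\,|\,50P')\le C\tau^2$ for $j=0,1$. The observation, applied
to $u(\cdot,s_0)$, provides $h$ with $u(\cdot,s_0)-h=o(\rho^2)$.

Let $g=u(\cdot,s_1)-u(\cdot,s_0)$ and let $g_0$ be its value at the center of $P'$.
We have $|D'g|^2\le|I|\int_I(Tu)^2dm_d$, so $W'(|D'g|^2|50P')\le C\tau^2\rho^2$. The
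observation therefore applies to $v=(g-g_0)^2/\rho^2$. Here $\hat v$ is nonnegative
and is $o(\rho^2)$ at the center. By Harnack's inequality, $g-g_0=o(\rho^2)$ on
$3P'$.

Finally, for $s\in I$,
\[
\Big|u(x',s)-u(x',s_0)-g(x')\frac{s-s_0}{s_1-s_0}\Big|\le C|I|\int_ITu\,dm_d.
\]
The $W'$-average of the right side over $50P'$ is at most $C\tau\rho^2$. The left
side is H\"older continuous in $x'$ and $W'$ is doubling, so the left side is
$o(\rho^2)$ on $3P$. Take $l(s)=g_0(s-s_0)/(s_1-s_0)$.
\qed

\noindent{\bf Proof of Theorem \ref{tri}.} If $d=1$, then
$|u''|\le\Lam\sig_1^{-2}$ for $u\in\sS(L,Q)$, and so $\Theta_{2Q}u\le C$. Let
$d\ge2$, and suppose the theorem holds in dimension $d-1$ with exponent $p_1$.

Fix $K\ge2$. Choose $\omega$ so that the bound in (\ref{lin}) at level $1/\omega$ is
at most $K^{-p_1}$, and take $\tau$ from Lemma \ref{flat}. Let $u\in\sS(L,Q)$ and
$M\ge M_0\vee\tau^{-1}$. Call a cube $P$ of Lemma \ref{stop} bad if
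$\wt W((Tu)^2|50P)>\tau^2M^2$. By Lemma \ref{row}(c) and the maximal inequality, the
union $F$ of the bad cubes satisfies $\wt W(F|Q)\le C(\tau M)^{-2}$. By Lemma
\ref{row}(b), $W(F|Q)\le C(\tau M)^{-2\beta}$.

Suppose $P$ is not bad. Since $b=0$ we have $|Lu_P|\le\tau$, and Lemma \ref{flat}
gives $u_P=h+l+w$ with $h\in\sS(L',P')$ and $w/\omega\in\sS(L,P)$. We apply the
induction hypothesis and Lemma \ref{row}(a) to $h$, and (\ref{lin}) to $w$. This
gives $W(\Theta_{2P}u_P>CK|P)\le CK^{-p_1}$. Summing over $P$,
\[
W(E_{C_1KM}|Q)\le C_2K^{-p_1}W(E_M|Q)+C(\tau M)^{-2\beta},
\]
where $C_1,C_2\ge1$ do not depend on $K$. Take $1<p_0<p_1\wedge2\beta$, fix $K$ so
that $C_2K^{-p_1}\le\frac12(C_1K)^{-p_0}$, and iterate.
\qed

\section{Perturbation estimates}

Given $L_0,L_1\in\sE$, let $L_s=(1-s)L_0+sL_1$ and $e=|a^1-a^0|+|b^1-b^0|$. Objects
belonging to $L_s$ carry the index $s$. The invariant measures $W_s$ need not be
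uniformly comparable with one another. For this reason we differentiate in $s$, so
that each Hessian is integrated only against the measure of its own operator.

\begin{lemma}\label{stab}
Suppose $p>1$ and each $L_s$, $0\le s\le1$, has property $H(p,N,r)$. Let
$\lam=r^{-2}$. There are $c',C'$, depending only on $d,\Lam,p,N$, such that for
smooth periodic $f$,
\[
\lam|R^1_\lam f(x)-R^0_\lam f(x)|\le C'\|f\|_\infty
\sup_s\big(\lam R^s_\lam e(x)\big)^{c'}.
\]
\end{lemma}

\proof Assume $|f|\le1$. Put $u=R^s_\lam f$, so that $|u|\le r^2$ and $|L_su|\le2$.
Choose $q\in(1,p)$ with $(2-\gamma)q<2$ and let $g=(|\nabla u|+|D^2u|)^q$.

Fix $z$ and let $Q_k=Q(z,2^{-k}r)$. By the H\"older estimate,
$c\,2^{-k(2-\gamma)}(u-u(z))$ belongs to $\sS(L_s,Q_k)$. Property $H$ and Lemma
\ref{theta}(a) give $W_s(g|Q_k)\le C'2^{k(2-\gamma)q}$. The function
$G^s_{Q_k}g-G^s_{Q_{k+1}}g$ is nonnegative and harmonic in $Q_{k+1}$. By Harnack's
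inequality and Proposition \ref{green}(b), its value at $z$ is at most
$C4^{-k}r^2W_s(g|Q_k)$. Summing over $k$ gives $G^s_{Q_0}g(z)\le C'r^2$. Proposition
\ref{res}(a), with $n\to\infty$, then shows that $\lam R^s_\lam g\le C'$.

Since $\frac{d}{ds}R^s_\lam f=R^s_\lam(L_1-L_0)u$ and $|(L_1-L_0)u|\le Ce\,g^{1/q}$,
the lemma follows from H\"older's inequality and the bound $e\le C$.
\qed

\begin{lemma}\label{transfer}
Given $p>1$, $N$ and $\tau>0$, there is $\eps=\eps(d,\Lam,p,N,\tau)>0$ with the
following property. Let $P$ have radius $\rho\le r_0$. Suppose each $L_s$ has
property $H(p,N,\rho)$ and $m(e|50P)\le\eps$. If $2\le k\le50$ and $u$ is smooth with
$|u|\le\rho^2$, $|L_0u|\le1$ on $kP$, then there is a smooth $v$ with
\[
|v-u|\le\tau\rho^2,\qquad|L_1v-L_0u|\le\tau\qquad\mbox{on }(k-1)P.
\]
\end{lemma}

\proof Let $\lam=(2n/\rho)^2$. Choose a smooth periodic $f$ with $|f|\le Cn^2$ that
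equals $\lam u-L_0u$ on $(k-\frac12)P$. Put $v=R^1_\lam f$. On $(k-1)P$, Dynkin's
formula and Proposition \ref{res}(a) give $\lam|R^0_\lam f-u|\le Cn^2e^{-cn}$. Lemma
\ref{stab}, Proposition \ref{res}(a) and (\ref{abp}) give
\[
\lam|v-R^0_\lam f|\le C'n^2\big(e^{-cn}+C_n\eps^{1/d}\big)^{c'}.
\]
Also $L_1v-L_0u=\lam(v-u)$ there. Choose $n$ large and then $\eps$ small.
\qed

\begin{theorem}\label{pert}
There exist $\eps_1>0$, $p>1$ and $N$, depending only on $d$ and $\Lam$, such that
the following holds. Let $L\in\sE$ have $|b|\le\eps_1$. Suppose that for each cube
$Q$ of radius at most $r_0$ there is a periodic Borel triangular $a^Q$ with
$\Lam^{-1}I\le a^Q\le\Lam I$ and $m(|a-a^Q|\,|\,Q)\le\eps_1$. Then $L$ has property
$H(p,N,r_0)$.
\end{theorem}

\proof {\it Step 1: a convex family.} At the cost of doubling $\eps_1$, we may take
the $a^Q$ from a finite set of smooth triangular matrices. For very small cubes use
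constants and the continuity of $a$. For the others, mollify $a^Q$ and use
compactness. Let $\sK$ be the convex hull of $L$ and the corresponding triangular
operators. Triangular operators form a convex set. Hence for each $L_1\in\sK$ and
each cube $Q$ of radius at most $r_0$ there is a triangular $L_0\in\sK$ with
$m(e|Q)\le3\eps_1$.

All members of $\sK$ have property $H(2,C,r_*)$ for some $r_*>0$, which may depend on
$\sK$ and the $\sig_i$. To see this, rescale a very small cube to unit size. The
operators become uniformly elliptic, with nearly constant coefficients and small
drift. The interior $W^{2,2d}$ estimate \cite[Theorem 9.11]{GT}, Morrey's inequality
and the maximal theorem give $m(\Theta_{2Q}u>K|Q)\le CK^{-2d}$. Now apply
Proposition \ref{green}(c).

Fix $1<p<p_0\wedge2$. It is enough to show, for suitable large $N$ and small
$\eps_1$, that if all members of $\sK$ have property $H(p,N,r)$, then they all have
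property $H(p,N,2r\wedge r_0)$.

Let $L_1\in\sK$ and let $P$ have radius $\rho\le r\wedge(r_0/50)$. Let $u$ satisfy
$|u|\le\rho^2$ and $|L_1u|\le1$ on $50P$. We claim that for $K\ge2$,
\begin{equation}\label{claim}
W_1(\Theta_{2P}u>CK\,|\,P)\le CK^{-p_0},
\end{equation}
provided $\eps_1$ is small in terms of $K$ and $N$. The constants $C$ do not depend
on $K$ or $N$.

Granting this, Lemma \ref{stop} gives $W_1(E_{C_1KM})\le C_2K^{-p_0}W_1(E_M)$ for
$M\ge M_0$, on cubes of radius at most $2r\wedge r_0$. Fix $K$ with
$C_2K^{-p_0}\le(C_1K)^{-p}$. Next fix $N\ge(C_1KM_0)^p$, large enough for the initial
scale $r_*$. Only then choose $\eps_1$. Iteration gives $H(p,N,2r\wedge r_0)$.

It remains to prove (\ref{claim}). Choose a triangular $L_0\in\sK$ with
$m(e|50P)\le3\eps_1$. Every $L_s$ lies in $\sK$, so Lemma \ref{transfer} applies in
both directions, with $\tau\le1$ as small as we wish once $\eps_1$ is small.

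\medskip
{\it Step 2: comparison of the measures.} Let $0\le f\le1$ be smooth with support in
$5P$. Lemma \ref{transfer}, applied to $cG^0_{20P}f$, gives a function $v$ with
$|v-G^0_{20P}f|\le C\tau\rho^2$ and $L_1v\le-f+C\tau$ on $19P$. By the maximum
principle, $G^1_{15P}f\le G^0_{20P}f+C\tau\rho^2$. Proposition \ref{green}(a) and
approximation yield
\begin{equation}\label{meas}
W_1(E|5P)\le CW_0(E|5P)+C\tau
\end{equation}
for all Borel sets $E$.

Lemma \ref{transfer} in the other direction gives $h$ with $|h-u|\le\tau\rho^2$ and
$|L_0h-L_1u|\le\tau$ on $49P$. Thus $h/2\in\sS(L_0,5P)$. Put
$O_M=5P\cap\{\Theta_{10P}h>M\}$. Theorem \ref{tri} and (\ref{meas}) give
\begin{equation}\label{OM}
W_1(O_M|5P)\le CM^{-p_0}+C\tau.
\end{equation}

\medskip
{\it Step 3: truncation.} Let $M\ge K$ be large. Let $\ul h$ be the supremum of all
functions $l-M\phi$, with $l$ affine, that lie below $h$ on $10P$. Then
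$-2\rho^2\le\ul h\le h$ and $\ul h+M\phi$ is convex. Consequently
$|\nabla\ul h|\le CM$ and $L_1\ul h\ge-CM$ a.e.\ on $5P$, where derivatives are taken
pointwise.

On $5P\setminus O_M$ we have $\ul h=h$ and $\Theta_{10P}\ul h\le\Theta_{10P}h$. This
is because $l-M'\phi$, for $M'\le M$, is a supremum of functions of the form
$\tilde l-M\phi$. Almost everywhere on this set the first two derivatives of $\ul h$
and $h$ agree, and $|\nabla h|+|D^2h|\le CM$ there by Lemma \ref{theta}(a). So
\[
g:=(L_1u-L_1\ul h)^+\le\tau+CMe+CM1_{O_M}\qquad\mbox{a.e.\ on }5P.
\]
By (\ref{OM}) and Proposition \ref{green}(c),
\[
\zeta:=\tau+W_1(g|5P)\le CM^{1-p_0}+CM(\tau+\eps_1^c).
\]
Because $p_0>1$, we can make $\zeta$ arbitrarily small by choosing first $M$, then
$\tau$, and then $\eps_1$.

Put $\psi=G^1_{5P}g$ and $v=u-\ul h+\psi+\tau\rho^2$. Both are nonnegative. Both are
uniform limits of $C^2$ supersolutions for $L_1$. Indeed, if $\ul h$ is replaced by
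its mollifications, the corresponding functions $g$ converge boundedly a.e., and
(\ref{abp}) applies.

For large $M$, (\ref{lin}) gives $m(O_M|P)\le\frac12$. By Proposition \ref{green}(b)
there is then a point of $P\setminus O_M$ where $\psi\le C\zeta\rho^2$, and hence
also $v\le C\zeta\rho^2$. Propositions \ref{savin} and \ref{green}(c) show that
\begin{equation}\label{small}
\Theta_{3P}\psi\le1,\qquad\Theta_{3P}v\le1
\end{equation}
on $P$, outside a set $F$ with $W_1(F|P)\le C\zeta^c$.

\medskip
{\it Step 4: conclusion.} Let $x\in P\setminus(F\cup O_K)$. By (\ref{small}) there is
an affine $l^*$ with $|\nabla l^*|\le1$ such that $\wt\psi=\psi-l^*+\delta_x$ is
nonnegative on $3P$ and vanishes at $x$. Using also $\Theta_{3P}v(x)\le1$ and
$\Theta_{10P}\ul h(x)\le K$, we find an affine $l$ with $l(x)=u(x)$,
$|\nabla l|\le K+2$, and
\[
l-u\le K\delta_x+\wt\psi\qquad\mbox{on }3P.
\]
Since $L_1\wt\psi\le C$, (\ref{wh}) gives
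$m(\wt\psi^\gamma|Q(x,t))^{1/\gamma}\le Ct^2$ for $t\le\rho$. Since
$L_1(l-u)\ge-CK$, (\ref{lmp}) then gives $l-u\le CKt^2$ on $Q(x,t/2)$. Thus
$\Theta_{Q(x,\rho/2)}u(x)\le CK$, and $\Theta_{2P}u(x)\le CK$ by Lemma
\ref{theta}(b). Finally,
\[
W_1(F\cup O_K|P)\le CK^{-p_0}+C\tau+C\zeta^c,
\]
which proves (\ref{claim}).
\qed

\section{Uniqueness}

Ordinary convolution does not respect the degeneracy of $\sig_i$. The following
lemma, proved in the appendix, provides a substitute.

\begin{lemma}\label{kernel}
Let $\sig\ge0$ be Borel on $\T$, with $\sig^{-2}$ integrable and $\sup\sig\asymp1$,
and let it satisfy (\ref{A1}) for all intervals. Let $\kappa>0$ be small. For each
$n$ there are a smooth positive $\wt\sig$, satisfying the same conditions with
constants independent of $n$, and a Markov operator $\Pi u(x)=\int_\T k(x,y)u(y)\,dy$
with the following properties.

(a) $\Pi=\Pi^0+\chi\Pi^1$, where $\Pi^0,\Pi^1$ have smooth kernels, $\chi'$ is
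absolutely continuous, and $\sig^2\chi''$ is bounded.

(b) For smooth $u$ and a.e.\ $x$,
\begin{align*}
\sig(\Pi u)'&=\int k\,\theta(1+e_1)\,\wt\sig u'\,dy,\\
\sig^2(\Pi u)''&=\int k\,(\theta^2+\omega)(1+e_2)\,\wt\sig^2u''\,dy,\\
(\Pi u)'&=\int k\,\big[(1+e_3)u'+e_4\,\wt\sig^2u''\big]\,dy.
\end{align*}
Here $\wt\sig,u',u''$ are evaluated at $y$, while $0\le\theta(x)\le C$ and
$\omega(x)\asymp\kappa^3$. The functions $e_j(x,y)$ satisfy
$|e_1|,|e_2|,|e_3|\le C\kappa$, and $\sup|e_4|\to0$ as $n\to\infty$.

(c) For fixed $n$, the functions $\log k$ and $e_j$ are smooth in $y$, and each
$y$-derivative is bounded uniformly in $x$.

(d) $\int k(x,y)\,dx\asymp1$, and $k(x,y)\,dy$ concentrates at $x$ as $n\to\infty$,
uniformly in $x$.
\end{lemma}

\noindent{\bf Proof of uniqueness in Theorem \ref{main}.}
{\it Step 1: localization.} A solution of the submartingale problem solves the
martingale problem for test functions with zero normal derivatives on the faces.
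Condition (\ref{zero}) is also a martingale condition, namely that
$\int_0^t1_\Delta(X_s)\,ds$ be a martingale. We may therefore localize; see
\cite[Section 6.6]{SV} or \cite[Section 4.6]{EK}. It suffices to prove well-posedness
on a small box $\prod I_i\subset S$ that is a relative neighborhood of a given
point, with Neumann conditions on all faces of the box and with these faces added to
$\Delta$. Existence on boxes was shown in Section 4.

Choose the sides so that $|I_i|m_i(I_i)=r^2$ for all $i$, with $r$ small. Map the box
affinely onto $[0,1]^d$ and multiply the operator by $r^2$. The new weights satisfy
(\ref{A1}) and $\int_0^1\sig_i^{-2}=1$. The new drift is $m_i(I_i)b_i$, so we may
assume $|b|\le\eps_0$. Extend the coefficients and $a^0$ to $\T^d$ by (\ref{refl}).
This preserves triangularity and, with a larger $\Lam$, gives (\ref{A1}) for all
intervals. Now $|a-a^0|\le\eps_0$ everywhere.

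Fix $\lam>0$. Given a solution on the box, let $\mu$ be the measure
$\E\int_0^\infty e^{-\lam t}1(X_t\in\cdot)\,dt$, symmetrized under the coordinate
reflections of $\T^d$. Let $\nu$ be the symmetrized initial law. The symmetrization
of a smooth function on $\T^d$ satisfies the Neumann conditions, so
\begin{equation}\label{fp}
\int(\lam u-\sL u)\,d\mu=\int u\,d\nu,\qquad u\in C^\infty(\T^d).
\end{equation}
We will show that, for all large $\lam$, two solutions with the same initial law have
the same $\mu$. Their one-dimensional distributions then agree, and uniqueness
follows from \cite[Theorem 4.4.2]{EK}.

By \cite[Theorem 2.1]{BKR}, (\ref{fp}) implies that
$\det(a_{ij}\sig_i\sig_j)^{1/d}\mu$ is absolutely continuous. In view of
(\ref{zero}), $\mu$ has a density, which we also denote by $\mu$.

\medskip
{\it Step 2: smoothing.} Apply Lemma \ref{kernel} in coordinate $i$ with $n=n_i$, and
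mark the resulting objects with the index $i$. Let $\Pi$ be the tensor product, with
kernel $k(x,y)$. Identity (\ref{fp}) holds for $\Pi u$. To see this, mollify the
$\chi_i$; by (\ref{A1}), the functions $\sig_i^2\chi_i''$ then converge boundedly
almost everywhere.

Define
\[
c_{ij}=\theta_i\theta_j(1+e_{1,i})(1+e_{1,j})\quad(i\ne j),\qquad
c_{ii}=(\theta_i^2+\omega_i)(1+e_{2,i}).
\]
Let $\bar\mu(y)=\int k(x,y)\mu(x)\,dx$, and set
\begin{align*}
\bar a_{ij}(y)&=\frac1{\bar\mu(y)}\int k\,
\big(a_{ij}(x)c_{ij}+1_{\{i=j\}}b_i(x)e_{4,i}\big)\mu(x)\,dx,\\
\bar b_i(y)&=\frac1{\bar\mu(y)}\int k\,b_i(x)(1+e_{3,i})\mu(x)\,dx.
\end{align*}
We have
\[
\sum a_{ij}c_{ij}\xi_i\xi_j\ge(\Lam^{-1}-C\kappa)\sum\theta_i^2\xi_i^2
+c\kappa^3|\xi|^2,
\]
and similarly for $a^0$. Fix $\kappa$ small in terms of $d$ and $\Lam$. If the $n_i$
are large, the operator $\bar L$ with coefficients $\bar a,\wt\sig_i,\bar b$ belongs
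to a class $\sE$ whose constant $\wt\Lam$ depends only on $d$ and $\Lam$. Moreover
$|\bar b|\le2\eps_0$. From now on, cubes and the measure $m$ refer to the
$\wt\sig_i$. By Lemma \ref{kernel}(b), identity (\ref{fp}) for $\Pi u$ reads
$\int(\lam u-\bar Lu)\bar\mu\,dy=\int\Pi u\,d\nu$. Thus
\begin{equation}\label{rep}
\int\Pi f\,d\mu=\int f\bar\mu\,dy=\int\Pi\bar R_\lam f\,d\nu.
\end{equation}
By Proposition \ref{res}(b), sets of small $\bar\mu$-measure have small $m$-measure,
uniformly in the $n_i$.

\medskip
{\it Step 3: limits of the coefficients.} Let
$\bar c_{ij}(y)=\int kc_{ij}\,dx/\int k\,dx$. It depends only on $y_i$ and $y_j$, and
it does not involve $\mu$. The matrix $a^*=(a^0_{ij}\bar c_{ij})$ is triangular, and
we may assume it has ellipticity constant $\wt\Lam$.

Let $i,j\le l\le d$ and let $g$ be a bounded Borel function of the first $l$
variables. We claim that, as $n_1,\ldots,n_l\to\infty$,
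\begin{equation}\label{lim}
\int k(x,y)\big[c_{ij}(x,y)g(x)-\bar c_{ij}(y)g(y)\big]\mu(x)\,dx\to0
\quad\mbox{in }L^1(dy).
\end{equation}
By Lemma \ref{kernel}(d) and approximation by continuous functions, every $F\in L^1$
satisfies
\[
\iint k(x,y)\,|F(x)-F(y_1,\ldots,y_l,x_{l+1},\ldots,x_d)|\,dx\,dy\to0.
\]
Make this substitution in $g\mu$ and in $\mu$. The integral in (\ref{lim}) then
vanishes by the definition of $\bar c_{ij}$, and the claim follows.

Take $g=a^0_{ij}$ in (\ref{lim}), and use $|a-a^0|\le\eps_0$ and the last sentence of
Step 2. With $n_{l+1},\ldots,n_d$ fixed, we obtain
\begin{equation}\label{block}
\sum_{i,j\le l}\int_{\T^d}\big(|\bar a_{ij}-a^*_{ij}|-C\eps_0\big)^+dm\to0
\quad\mbox{as }n_1,\ldots,n_l\to\infty.
\end{equation}
Taking instead $l=d$ and $g=a_{ij}$ shows that
$\int|\bar a_{ij}-a_{ij}\bar c_{ij}|\,dm\to0$. The drift is handled in the same way.
Hence if two solutions give rise to operators $\bar L_0$ and $\bar L_1$, the
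difference $e$ of their coefficients satisfies
\begin{equation}\label{diff}
\int_{\T^d}e\,dm\to0\quad\mbox{as }n_1,\ldots,n_d\to\infty.
\end{equation}

\medskip
{\it Step 4: the choice of scales.} We show that the $n_i$ can be chosen, all
arbitrarily large, so that $\bar L_0$ and $\bar L_1$ both satisfy the hypothesis of
Theorem \ref{pert}.

By Lemma \ref{kernel}(c), $|\del\bar a/\del y_j|$ has a bound that depends on $n_j$
but not on the other $n_i$. So, for $2\le j\le d$, once $n_j$ is chosen there is
$t_j>0$ such that varying $y_j$ within a cube of radius less than $t_j$ changes
$\bar a$ by at most $\eps_0$. Set $t_1=0$.

Choose $n_d,n_{d-1},\ldots,n_1$ in this order. Cubes of radius at least $t_{l+1}$
have $m$-measure bounded below independently of $n_1,\ldots,n_l$. By (\ref{block}),
we can therefore arrange that for each $1\le l<d$,
\begin{equation}\label{scales}
m(|\bar a_{ij}-a^*_{ij}|\,|\,Q)\le C\eps_0
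\quad\mbox{if $i,j\le l$ and $Q$ has radius at least }t_{l+1}.
\end{equation}

Let $Q=Q(z,r)$, and let $l\in\{0,\ldots,d-1\}$ be the largest index with
$t_{l+1}\le r$. Put
\[
A(y)=\bar a(y_1,\ldots,y_{l+1},z_{l+2},\ldots,z_d).
\]
Then $|A-\bar a|\le d\eps_0$ on $Q$. Replace the upper left $l\times l$ block of $A$
by that of $a^*$. The resulting matrix $A^*$ is triangular, and
$m(|A^*-\bar a|\,|\,Q)\le C\eps_0$ by (\ref{scales}).

It remains to restore ellipticity. The set where $|A^*-A|>(2\wt\Lam)^{-1}$ is
determined by $y_1,\ldots,y_{l+1}$ and has relative measure at most $C\eps_0$ in $Q$.
On this set replace the entries of $A^*$ outside the $l\times l$ block by those of the
identity. We obtain a triangular $a^Q$, with ellipticity constant $2\wt\Lam$, such
that $m(|\bar a-a^Q|\,|\,Q)\le C\eps_0$. We now fix $\eps_0$ so small that this bound
and $2\eps_0$ are at most $\eps_1(d,2\wt\Lam)$.

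\medskip
{\it Step 5: conclusion.} The hypothesis of Theorem \ref{pert} is preserved under
convex combinations. So every operator on the segment from $\bar L_0$ to $\bar L_1$
has property $H(p,N,r_0)$, with $p,N,r_0$ independent of the $n_i$. Let
$\lam\ge r_0^{-2}$, let $f$ be smooth, and let the $n_i$ tend to infinity as in
Step 4. By Proposition \ref{res}(a), (\ref{abp}) and (\ref{diff}),
$\sup_s\|\bar R^s_\lam e\|_\infty\to0$. Lemma \ref{stab} then gives
$\|\bar R^1_\lam f-\bar R^0_\lam f\|_\infty\to0$. Since $\Pi f\to f$ uniformly,
(\ref{rep}) shows that $\int f\,d\mu$ is the same for the two solutions.
\qed

\section{Appendix}

\noindent{\bf Proof of Proposition \ref{savin}.} We first construct a barrier. Choose
$C_1$ so that, with $U=Q(x,C_1\rho)$, the minimum of $\delta_x$ on $\del U$ exceeds
its maximum on $Q(x,2\rho)$ by at least $\rho^2$. We claim that if $w\ge0$ and
$Lw\le K$ on $U$, then
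\begin{equation}\label{barrier}
\inf_{Q(x,\rho)}w\le C\big(\inf_{Q(x,2\rho)}w+K\rho^2\big).
\end{equation}

Let $J_i$ be the sides of $U$ and $\bar\sig_i=\sup_{J_i}\sig_i$. Let $0\le\xi\le1$ be
smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put
$g(z)=\delta_x(z)-\sum_i q^{(i)}(z_i)$, where $q^{(i)}$ and its derivative vanish at
$x_i$ and
\[
(q^{(i)})''=C_2\,\sig_i^{-2}\,\xi\big(\sig_i/(\eta\bar\sig_i)\big).
\]
The reverse H\"older inequality gives $|(q^{(i)})'|\le CC_2\eta^cm_i(J_i)$ and
$|q^{(i)}|\le CC_2\eta^c\rho^2$. Take $C_2$ large and then $\eta$ small. We have
$Lg\le C$ on $U$, and $Lg\le-1$ wherever some $\sig_i\le\eta\bar\sig_i$. At any other
point of $U\setminus Q(x,\rho)$ we have $|g_i|\ge c\,m_i(J_i)$ for some $i$, so
$|Dg|\ge c\eta\rho$ by (\ref{geom}). For a large constant $C_3$, the function
\[
\psi=e^{-C_3g/\rho^2}-\max_{\del U}e^{-C_3g/\rho^2}
\]
therefore satisfies $L\psi\ge c\rho^{-2}$ on $U\setminus Q(x,\rho)$. Also $\psi\le C$
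on $U$, $\psi\le0$ on $\del U$, and $\psi\ge c$ on $Q(x,2\rho)$. Comparing $w$ with a
multiple of $\psi$ proves (\ref{barrier}).

We may assume $M=1$. For $K\ge1$ let $A_K$ be the set of $x\in\ol Q$ at which
$v+K\delta_y$ attains its minimum over $3Q$ for some $y\in\ol Q$. Since
$\nabla\phi(\ol Q)$ is convex, a sum $K\delta_y+K'\delta_{y'}$ with $y,y'\in\ol Q$
equals $(K+K')\delta_{y''}$ plus a constant, with $y''\in\ol Q$. The sets $A_K$ are
closed and increase with $K$. On $A_K\cap Q$ we have $v\le CKr^2$ and
$\Theta_{3Q}v\le CK$.

Let $P$ be a dyadic subcube of radius $\rho$ such that the closure of its parent
meets $A_K$. Then some $w=v+K\delta_y-{\rm const}$ is nonnegative on $3Q$, vanishes
at a point of that closure, and has $Lw\le CK$. Applying (\ref{barrier}) along a
chain of boundedly many small cubes, we find $z\in\frac12P$ with
$w(z)\le CK\rho^2$. If $c$ is small and $C_4$ is large, then for every
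$y'\in Q(z,c\rho)$ the minimum of $w+C_4K\delta_{y'}$ over $3Q$ is attained at some
$x\in P$. Such a point lies in $A_{(1+C_4)K}$ and satisfies
\[
\nabla\phi(y')=\nabla\Phi(x),\qquad\mbox{where }\Phi=\phi+w/(C_4K).
\]
At $x$ we have $D^2\Phi\ge0$, $|\nabla w|\le CK$ and $Lw\le CK$. Hence $D^2\Phi\le CI$
and $\det\nabla^2\Phi\le C\prod\sig_i^{-2}$. Since $|\nabla\phi(E)|=m(E)$, the area
formula gives
\[
m(P\cap A_{(1+C_4)K})\ge c\,m(Q(z,c\rho))\ge c\,m(P).
\]

The same argument with $w=v$ and $P=Q$ shows that $A_K\ne\emptyset$ for $K\ge C$. For
such $K$, decompose $Q\setminus A_K$ into the maximal dyadic cubes whose closures miss
$A_K$. We get $m(Q\setminus A_{(1+C_4)K})\le(1-c)\,m(Q\setminus A_K)$, and iteration
finishes the proof.
\qed

\noindent{\bf Proof of Lemma \ref{kernel}.} We work on $\R$. The kernels commute with
translation by 2, and at the end we sum over translates. Write $m=\sig^{-2}ds$.

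Partition $\R$ periodically into intervals $I_j=[x_j,x_{j+1}]$ with
$\int_{I_j}\sig^{-1}=h:=n^{-1}\int_0^2\sig^{-1}$. Neighboring intervals have
comparable lengths, and $|I_j|m(I_j)\asymp h^2$. Let $\Psi_0$ be the piecewise linear
interpolation of $j\mapsto x_j$, mollified by a fixed bump function. Put
\[
\Psi(s)=\Psi_0(\kappa s),\qquad\ell=\Psi',\qquad
\wt\sig(\Psi(s))=\ell(s)/(\kappa h).
\]
Then $|\ell^{(k)}|\le C_k\kappa\ell$ for $k\ge1$. On $I_j$ we have
$\wt\sig\asymp|I_j|/h\asymp\sup_{I_j}\sig$, and so
$\wt\sig^{-2}\asymp m(I_j)/|I_j|$. It follows that $\wt\sig$ satisfies (\ref{A1})
with a uniform constant. This is clear for an interval that meets at most two of the
$I_j$. Any other interval can be compared with the union of the $I_j$ that it meets.

Let $q(s)=1/(\pi\cosh s)$ and $V=q*\Psi$. Given $x$, put $t=V^{-1}(x)$ and
$\av g=\int g(s)q(t-s)\,ds$. Inside such brackets, $u,u',u''$ and $\wt\sig$ are
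evaluated at $y=\Psi(s)$. The derivatives of $V$ are evaluated at $t$. We have
$|V''|\le C\kappa V'$, and $V'\asymp\ell(t)\asymp\kappa|I_j|$ for $x\in I_j$.

On $I_j$ define $\chi$ by
\[
\chi''=\frac{\kappa}{|I_j|^2}\Big(\frac{|I_j|}{m(I_j)}\sig^{-2}-l_j\Big),
\qquad\chi=\chi'=0\mbox{ at both endpoints}.
\]
Here $l_j$ is the affine function that makes the expression in parentheses orthogonal
to all affine functions on $I_j$. Then $|l_j|\le C$ and
$|\chi|+V'|\chi'|\le C\kappa$. This function acts like a corrector in
homogenization, supplying diffusion where $\sig$ is small. Define
\[
\Pi u(x)=\av u+\chi(x)\av{\ell^2u''}.
\]

Call a function of $(x,s)$ regular if it and each of its $s$-derivatives are bounded
independently of $n$ and $\kappa$. Let $\sO$ denote $\kappa$ times a regular function.
We use two forms of integration by parts. First, since $|q^{(k)}|\le C_kq$, for
regular $g$ there are regular $g_1,g_2$ with
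\begin{equation}\label{ip1}
\av{g\ell^2u''}=\av{g_1\ell u'}=\av{g_2u}.
\end{equation}
Second, if $g$ is regular and $\av{g\ell}=0$, then
\begin{equation}\label{ip2}
\av{g\ell u'}=\av{g_3\ell^2u''},\qquad
g_3(s)=\frac1{\ell(s)q(t-s)}\int_s^\infty g(\varsigma)\ell(\varsigma)
q(t-\varsigma)\,d\varsigma.
\end{equation}
The function $g_3$ is regular. Indeed, $\ell(s)q(t-s)$ decays exponentially on both
sides of $t$ when $\kappa$ is small, and for $s<t$ the integral equals minus the
integral over $(-\infty,s)$.

By (\ref{ip1}), $\Pi u=\av{(1+\sO)u}$. So $\Pi$ has a positive kernel, and (a) and
(d) hold. Differentiating, with $\del_x=(V')^{-1}\del_t$, gives
\begin{align*}
V'(\Pi u)'&=\av{(1+\sO)\ell u'},\\
V'^2(\Pi u)''&=\av{(1+V'^2\chi''+\sO)\ell^2u''}
+\av{(\ell'/\ell-V''/V')\ell u'}.
\end{align*}
Since $\av\ell=V'$ and $\av{\ell'}=V''$, (\ref{ip2}) turns the last term into
$\av{\sO\ell^2u''}$. Put
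\[
\theta=\frac{\kappa h\,\sig(x)}{V'}\le C,\qquad
\omega=\frac{\kappa^3h^2}{|I_j|m(I_j)}\asymp\kappa^3,\qquad x\in I_j.
\]
Then $\theta^2V'^2\chi''=\omega+\theta^2\sO$. Substituting $\ell=\kappa h\wt\sig$
yields the first two identities in (b).

The operator $\Pi$ fixes affine functions. Hence
$(\Pi u)'-\av{u'}=\av{g\ell u'}$, where $\av{g\ell}=0$ and $(\min\ell)\,g$ is regular.
By (\ref{ip2}) we obtain the third identity, with
\[
|e_4|\le C\kappa^2h^2/\min\ell\le C\max_jm(I_j)\to0.
\]
Finally, (c) follows from the regularity of all the factors and the positivity of $q$.
\qed

\end{document}
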